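\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\actson}{\curvearrowright}
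\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Htil}{\widetilde{H}}
\newcommand{\Ptil}{\widetilde{P}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\psihat}{\widehat{\psi}}

\title{Classification of non almost periodic Bernoulli crossed products\\ of arbitrary nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the noncommutative Bernoulli crossed products $(P,\phi)^\Lambda\rtimes\Lambda$ in which $\Lambda$ is any nonamenable group, $P$ is any factor and the state $\phi$ is not almost periodic. Every isomorphism between two such factors carries one infinite tensor product onto a unitary conjugate of the other. The factor therefore determines the group, and it determines the action up to reductions and state preserving cocycle conjugacy. When $\phi$ is weakly mixing, it determines the action up to state preserving conjugacy. The earlier theorems of Verraedt and of Isono require $P$ to be amenable and $\Lambda$ to be an icc group that satisfies a unique Cartan type theorem.
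\end{abstract}

\section{Introduction}

A basic problem about crossed products is to decide how much of an action $\Lambda\actson A$ can be read off from $A\rtimes\Lambda$. For Bernoulli actions, Popa's deformation/rigidity theory gives strong answers \cite{Po04,Po06,Io10,IPV10}. They come with a hypothesis on the group, such as property (T) or a product decomposition, and unique Cartan theorems like \cite{PV11} need hypotheses of another kind. We show that for Bernoulli crossed products without almost periodic weights, nonamenability of the group is enough.

The factors in question go back to Connes \cite{Co74}. Given a factor $P$ with a normal faithful state $\phi$, a countable group $\Lambda$ acts by translation on the infinite tensor product $(P,\phi)^\Lambda$, and one forms $P^\Lambda\rtimes\Lambda$. The state $\phi$ is \emph{almost periodic} if its modular operator $\Delta_\phi$ is diagonalizable, and \emph{weakly mixing} if the only eigenvectors of $\Delta_\phi$ are the multiples of the cyclic vector. For nonamenable $\Lambda$, the crossed product has an almost periodic weight exactly when $\phi$ is almost periodic \cite[Remark 2.10]{Ve15}.

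The almost periodic case was studied by Vaes and Verraedt \cite{VV14}. They introduced a class $\cC$ of groups, defined by a unique Cartan type property, which contains the nonelementary hyperbolic groups. Verraedt \cite[Theorems A and B]{Ve15} then obtained a classification without almost periodicity, under four assumptions: $\Lambda$ is in $\cC$, $\Lambda$ is icc, $P$ is amenable, and the subalgebra $P_{\phi,\mathrm{ap}}$ generated by the eigenvectors of the modular group is a factor. Keeping the first three, and for weakly mixing $\phi$, Isono \cite[Theorem C]{Is19} proved that the Bernoulli action is W$^*$-superrigid among state preserving outer actions on amenable factors. Novac and Vaes \cite{NV26} recently computed the outer automorphism groups of related factors, built from specially chosen coinduced actions.

We remove all four assumptions from the classification. The statement is simplest for weakly mixing states.

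\begin{thmstar}\label{thm.A}
For $i=0,1$, let $\Lambda_i$ be a nonamenable group and $P_i\neq\C$ a factor with a weakly mixing state $\phi_i$. Then $P_0^{\Lambda_0}\rtimes\Lambda_0\cong P_1^{\Lambda_1}\rtimes\Lambda_1$ if and only if there are a group isomorphism $\delta:\Lambda_0\to\Lambda_1$ and a state preserving isomorphism $\Theta:P_0^{\Lambda_0}\to P_1^{\Lambda_1}$ that conjugates the Bernoulli actions modulo $\delta$.

Moreover, up to an inner automorphism, every isomorphism between the crossed products has the form $au_g\mapsto\chi(g)\Theta(a)u_{\delta(g)}$, for such a pair $(\Theta,\delta)$ and a character $\chi:\Lambda_0\to\T$.
\end{thmstar}

For general states, conjugacy is replaced by cocycle conjugacy. Let $\Lambda\actson^\alpha A$ be an action and $p\in A$ a projection. A \emph{cocycle with support $p$} is a family $(c_g)_{g\in\Lambda}$ in $A$ with $c_gc_g^*=p$, $c_g^*c_g=\alpha_g(p)$ and $c_{gh}=c_g\alpha_g(c_h)$. Our main theorem is the following.

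\begin{thmstar}\label{thm.B}
For $i=0,1$, let $\Lambda_i$ be a nonamenable group and $P_i$ a factor with a state $\phi_i$ that is not almost periodic. Denote by $\alpha^i$ the Bernoulli action on $(A_i,\vphi_i)=(P_i,\phi_i)^{\Lambda_i}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $A_0\rtimes\Lambda_0\cong A_1\rtimes\Lambda_1$.
\item[(b)] The actions $\alpha^0$ and $\alpha^1$ are cocycle conjugate, modulo an isomorphism $\Lambda_0\cong\Lambda_1$.
\item[(c)] After possibly interchanging $0$ and $1$, there are an isomorphism $\delta:\Lambda_0\to\Lambda_1$, a cocycle $(c_g)$ for $\alpha^1$ with values in the centralizer $(A_1)_{\vphi_1}$ and with support $p\ne0$, and a state preserving isomorphism $\Theta:(A_0,\vphi_0)\to(pA_1p,\vphi_1(p)^{-1}\vphi_1)$ such that
\[
\Theta\circ\alpha^0_g=\Ad c_{\delta(g)}\circ\alpha^1_{\delta(g)}\circ\Theta\quad\text{for all }g\in\Lambda_0.
\]
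\end{enumerate}
\end{thmstar}

Condition (c) says that the actions are cocycle conjugate, up to reductions, through a state preserving isomorphism, which is the conclusion of \cite[Theorem B]{Ve15}. Nonamenability cannot be dropped: if $P$ and the infinite group $\Lambda$ are amenable and $\phi$ is not almost periodic, the crossed product is the unique amenable factor of type $\mathrm{III}_1$.

Both theorems are deduced from a uniqueness result for the infinite tensor product and for the state.

\begin{thmstar}\label{thm.C}
Let $M=P^\Lambda\rtimes\Lambda=Q^\Gamma\rtimes\Gamma$ be two descriptions of a factor as a Bernoulli crossed product. Assume that $\Lambda$ and $\Gamma$ are nonamenable, and that $P$ and $Q$ are factors whose states are not almost periodic. Let $\vphi$ and $\psi$ be the two canonical states on $M$.
\begin{enumerate}
\item[(a)] The subalgebras $P^\Lambda$ and $Q^\Gamma$ are unitarily conjugate.
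\item[(b)] The elements $y\in M$ that satisfy $[D\psi:D\vphi]_t\,\sigma^\vphi_t(y)=\lambda^{it}y$ for some $\lambda>0$ and all $t\in\R$ have range projections with supremum $1$.
\end{enumerate}
\end{thmstar}

The proofs in \cite{Ve15,Is19} first locate the infinite tensor product, using the class $\cC$, and then locate the state. We work in the opposite order. In Section \ref{sec.technical} we show that $\psi$ agrees with $\vphi$ up to corners and a density affiliated with $L\Lambda$. This uses the malleability and spectral gap methods of Popa \cite{Po04,Po06}, in the spirit of \cite{CI08,Ma16}, together with the idea of Houdayer, Shlyakhtenko and Vaes \cite{HSV16} to recognize a state by its centralizer. For amenable base algebras, closely related statements occur in \cite{Is19} and \cite[Theorem 2.1]{VVj22}. Lemma \ref{lem.gap} allows us to treat all base algebras.

The main new step is in Section \ref{sec.unique}. Since the state is not almost periodic, the modular group moves some elements of a single tensor factor weakly to zero, while they stay in that factor. In an ultrapower one can observe at which points of $\Lambda$ this happens. Pulling this observable back along the tensor factors of $Q^\Gamma$ gives commuting subalgebras of the basic construction for $P^\Lambda\subset M$. Their centers provide the unitary in Theorem \ref{thm.C}(a). On the way, a density with continuous spectrum is excluded by an argument that adapts Popa's clustering coefficients \cite{Po04} and the height of \cite{Io10,IPV10}.

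Our results have two limits. First, they say nothing new about almost periodic states. Secondly, both decompositions in Theorem \ref{thm.C} are assumed to be Bernoulli, so we do not extend Isono's superrigidity theorem. That theorem does fail for some nonamenable icc groups. If $P$ is amenable and $\Lambda=\Z\wr\F_2$, then $P^\Lambda\rtimes\Lambda$ is also the crossed product of the amenable factor $P^\Lambda\rtimes\Z^{(\F_2)}$ by a state preserving outer action of $\F_2$. We do not know whether it holds for all nonamenable groups with trivial amenable radical.

\section{Preliminaries}

Groups are countable and von Neumann algebras have separable predual. States are normal and faithful, unless we say otherwise. We use \cite{Ta03} for modular theory. The \emph{left support} of a set of operators is the supremum of their range projections, and the right support is the left support of the adjoint set.

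\subsection{Intertwining two states}

Let $\vphi$ and $\psi$ be states on $M$. We view $H=L^2(M)$ as an $M$-bimodule, and denote by $\xi$ and $\xi_\psi$ the canonical vectors of $\vphi$ and $\psi$. Write $\sigma=\sigma^\vphi$, $\Delta=\Delta_\vphi$ and $w_t=[D\psi:D\vphi]_t$. Then
\begin{equation}\label{eq.modular}
\sigma^\psi_t=\Ad w_t\circ\sigma_t\quad\text{and}\quad\Delta_\psi^{it}\eta=w_t(\Delta^{it}\eta)w_t^*\quad\text{for }\eta\in H.
\end{equation}

Let $N\subset M$ be a subalgebra with a $\vphi$-preserving conditional expectation $E_N$. We call $y\in M$ an \emph{$N$-intertwiner} if there is a faithful positive $\chi\in N_*$ such that
\[
w_t\sigma_t(y)=yk_t\quad\text{for all }t\in\R,\qquad\text{where }k_t=[D\chi:D\vphi|_N]_t .
\]
In that case $yy^*\in M_\psi$. For $N=\C$, we have $k_t=\lambda^{it}$ with $\lambda>0$. Following \cite{VVj22}, we write $\psi\prec_f\vphi$ if the $\C$-intertwiners have left support $1$. This is the conclusion of Theorem \ref{thm.C}(b).

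\begin{lemma}[{\cite[proof of Theorem 3.1]{HSV16}}]\label{lem.HSV}
Let $p\in M_\psi$ be a projection. Assume that $x_1,\dots,x_m\in pM$ satisfy
\[
\inf_{t\in\R}\ \sum_{i,j}\|E_N(x_i^*w_t\sigma_t(x_j))\xi\|^2>0 .
\]
Then $pM$ contains a nonzero $N$-intertwiner.
\end{lemma}

In \cite{HSV16} the hypothesis is written with the adjoints of the elements $E_N(x_i^*w_t\sigma_t(x_j))$. This amounts to replacing $t$ by $-t$.

We also use Tomiyama's theorem \cite{To59}: a semifinite von Neumann algebra has no normal conditional expectation, faithful or not, onto a subalgebra of type $\mathrm{III}$.

\subsection{Bernoulli crossed products and their basic construction}\label{sec.bernoulli}

Let $\Lambda$ be a nonamenable group and $P$ a factor with a state $\phi$ that is not almost periodic. Put $A=P^\Lambda$ and $M=A\rtimes\Lambda$. We denote by $\alpha$ the action, by $u_g$ the canonical unitaries, by $\vphi=\phi^\Lambda\circ E_A$ the canonical state, and by $\pi_h:P\to A$ the embedding at $h\in\Lambda$. For every infinite $I\subset\Lambda$, the factor $P^I$ is of type $\mathrm{III}$ \cite[Lemma 2.4]{Ve15}.

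For a finite set $D\subset\Lambda$, let $H_D\subset H$ be the closed span of the vectors $\prod_{h\in D}\pi_h(a_h)\,u_g\xi$, where $\phi(a_h)=0$ and $g\in\Lambda$. Then $H=\bigoplus_DH_D$, each $H_D$ is a right $L\Lambda$-module, $u_gH_D=H_{gD}$, and $H_\emptyset=\overline{L\Lambda\,\xi}$.

\begin{lemma}\label{lem.basic}
\begin{enumerate}
\item[(a)] For finite $F\subset\Lambda$, we have $(P^{\Lambda\setminus F})'\cap M=P^F$. In particular, $A'\cap M=\C$.
\item[(b)] The action $\alpha$ is ergodic. There are $\kappa>0$ and a finite set $\Sigma\subset\Lambda$ such that
\[
\|\Delta^{it}\eta-\eta\|\le\kappa\sum_{g\in\Sigma}\|u_g\eta-\eta u_g\|\quad\text{for all }\eta\in H,\ t\in\R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an analytic $a\in P$ with $\phi(a)=0$ and $\phi(a^*a)=1$. As $h\to\infty$, we have $\pi_h(a)^*x\pi_h(a)\to E_A(x)$ weakly. This is clear if $x\in P^Gu_g$ with $G$ finite. It follows for all $x\in M$ because $\|x\pi_h(a)\xi\|\le C\|x\xi\|$, uniformly in $h$. If $x$ commutes with $P^{\Lambda\setminus F}$, the same expression tends to $x$. So $x\in A$, and then $x\in P^F$.

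(b) Nonempty finite subsets of $\Lambda$ have finite stabilizers. So the representation $\eta\mapsto u_g\eta u_g^*$ on $H\ominus H_\emptyset$ is contained in a multiple of the regular representation, and has no almost invariant vectors. It remains to note that $\Delta^{it}$ is the identity on $H_\emptyset$.
\end{proof}

Let $\cM=\langle M,e_A\rangle$ be the basic construction, that is, the commutant of the right action of $A$ on $H$. Writing $H=\bigoplus_gu_gL^2(A)$, we see that $\cM=B(\ell^2\Lambda)\ovt A$ is a factor of type $\mathrm{III}$. Put
\[
R_g\eta=\eta u_g^*\quad\text{and}\quad\rho_g=\Ad R_g .
\]
Then $\rho$ is an action of $\Lambda$ on $\cM$ with fixed point algebra $M$. The canonical operator valued weight from $\cM$ to $M$ is $\Ehat=\sum_g\rho_g$, and $\Ehat(e_A)=1$.

For an $M$-bimodule $\cK$, we identify $H\ot_A\cK$ with $\ell^2\Lambda\ot\cK$, where
\begin{equation}\label{eq.induced}
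au_g\cdot(\delta_h\ot\eta)\cdot x=\delta_{gh}\ot au_g\eta x\qquad(a\in A,\ x\in M).
\end{equation}
The left action extends to $\cM$, and still commutes with the right action of $M$. The standard form of $\cM$ is $H\ot_AH$.

\subsection{Bimodules in the ultrapower}\label{sec.ultra}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $H^\omega\supset H$ be the Hilbert space ultrapower, on which $B(H)$ acts diagonally. Let $(t_n)$ be a sequence in $\R$. Let $(g_n)$ be a sequence in $\Lambda$ such that either $g_n=e$ for all $n$, or $g_n\to\infty$ along $\omega$. Define $\vphi$-preserving automorphisms $\nu_n$ of $M$ by
\[
\nu_n(\pi_h(a))=\pi_{hg_n}(\sigma^\phi_{t_n}(a)),\qquad\nu_n(u_g)=u_g .
\]
We denote by $\cE\subset H^\omega$ the closed span of the vectors $(x\,\nu_n(y)\,\eta)_n$, where $x,y\in M$ and $\eta\in H$.

\begin{lemma}\label{lem.E}
The space $\cE$ is invariant under $\cM$ and under the right action of $M$, and both act normally on it. There are pairwise orthogonal projections $\Pi_D$ on $H^\omega$, indexed by the finite subsets $D\subset\Lambda$, with the following properties.
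\begin{enumerate}
\item[(a)] Their sum is the projection onto $\cE$, and $\Pi_\emptyset$ is the projection onto $H$.
\item[(b)] They commute with $\cM$ and with the right action of $A$, and $R_g\Pi_DR_g^*=\Pi_{gD}$.
\item[(c)] If $g_n\to\infty$ and $\phi(a)=0$, then $(\nu_n(\pi_e(a))\xi)_n$ lies in the range of $\Pi_{\{e\}}$.
\item[(d)] If $g_n=e$ and $\Delta_\phi^{it_n}\eta\to0$ weakly for some nonzero $\eta\in L^2(P)$, then $\Pi_{\{e\}}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For analytic $b\in A$, there is $b'\in A$ with $\nu_n(b)\xi=\xi\nu_n(b')$ for all $n$. Approximating successively $\eta$, $y\xi$ and $x\xi$, we see that $\cE$ is the closed span of the vectors
\begin{equation}\label{eq.total}
\zeta=(u_ga\,\nu_n(b)\,\xi\,c)_n=(u_ga\,\xi\,\nu_n(b')\,c)_n ,
\end{equation}
where $a,b,c\in A$ are elementary tensors and $b$ is analytic. For $T\in\cM$ we have $T\zeta=((Tu_ga\xi)\,\nu_n(b')c)_n$. So $T\zeta\in\cE$ and $\|T\zeta\|\le\|b'\|\|c\|\|Tu_ga\xi\|$. For $x\in M$ we have $\|\zeta x\|\le\|a\|\|b\|\|\xi cx\|$. This proves the first assertion.

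We define a normal $P$-bimodule $\cL$ that contains $L^2(P)$. If $g_n=e$, let $\cL\subset L^2(P)^\omega$ be the closed span of the vectors $(a\sigma^\phi_{t_n}(b)\xi_\phi c)_n$ with $a,b,c\in P$. It is normal by the same estimates. If $g_n\to\infty$, let $\cL=L^2(P)\ot L^2(P)$, with $P$ acting on the first leg and with $L^2(P)$ embedded as $L^2(P)\ot\xi_\phi$. Inner products of the vectors \eqref{eq.total} factor over the points of $\Lambda$. We thus get a unitary
\[
\cE\cong\ell^2\Lambda\ot\bigotimes_{h\in\Lambda}(\cL,\xi_\phi).
\]
It sends $\zeta$ to $\delta_g\ot\bigotimes_h(a_h\sigma^\phi_{t_n}(b_h)\xi_\phi c_h)_n$ in the first case, and to $\delta_g\ot\bigotimes_h(a_h\xi_\phi c_h\ot b_h\xi_\phi)$ in the second.

Under this unitary, $\cM=B(\ell^2\Lambda)\ovt A$ and the right action of $A$ act in the natural way. The operator $R_g$ translates $\ell^2\Lambda$ and shifts the tensor factors by $g$. Let $\Pi_D$ be the projection onto the subspace where the factors at $h\in D$ lie in $\cL\ominus L^2(P)$ and all other factors lie in $L^2(P)$. Extend it by zero on $\cE^\perp$. Since $L^2(P)\subset\cL$ is a subbimodule, (a), (b) and (c) follow. In (d), the vector $(\Delta_\phi^{it_n}\eta)_n$ is a nonzero element of $\cL\ominus L^2(P)$.
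\end{proof}

\section{Two technical lemmas}\label{sec.technical}

In this section and the next, we are in the situation of Theorem \ref{thm.C}:
\[
M=A\rtimes\Lambda=B\rtimes\Gamma,\qquad A=P^\Lambda,\quad B=Q^\Gamma .
\]
The notation of Section \ref{sec.bernoulli} refers to the first decomposition. For the second, we denote the canonical unitaries by $v_\gamma$ and the canonical state by $\psi$. Note that $v_\gamma\in M_\psi$, and that the assumptions are symmetric in the two decompositions.

The first lemma says that $L\Gamma$ is not amenable relative to $A$. It is immediate when $P$ is amenable.

\begin{lemma}\label{lem.gap}
For every $M$-bimodule $\cK$, the representation $\eta\mapsto v_\gamma\eta v_\gamma^*$ of $\Gamma$ on $H\ot_A\cK$ has no almost invariant vectors.
\end{lemma}

\begin{proof}
Otherwise $\cM$ has a state, not necessarily normal, that is invariant under all $\Ad v_\gamma$. Day's convexity argument and the Powers--St\o rmer inequality then give almost invariant unit vectors $\eta_i$ in $L^2(\cM)=\ell^2\Lambda\ot H$.

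Take $t_n=0$ and $g_n\to\infty$ in Section \ref{sec.ultra}. For $a\in\ker\phi$, define
\[
\iota_a:\ell^2\Lambda\ot H\to\cE,\qquad\iota_a(\delta_h\ot\eta)=(\pi_{hg_n}(a)\eta)_n .
\]
Then $\iota_a^*\iota_b=\phi(a^*b)1$. The map $\iota_a$ commutes with the right action of $M$, with the $u_g$, and with $P^F$ for finite $F$. By normality it is $M$-bimodular. Also $\Delta^{it}\iota_a=\iota_{\sigma^\phi_t(a)}(1\ot\Delta^{it})$. By \eqref{eq.modular}, the operator $\iota_a^*\Delta_\psi^{it}\iota_a$ is therefore $\phi(a^*\sigma^\phi_t(a))$ times a unitary.

Assume that $\phi(a^*a)=1$. The unit vectors $\iota_a\eta_i$ are almost invariant under $\Gamma$. The inequality of Lemma \ref{lem.basic}(b) for the second decomposition passes to $H^\omega$, so $\langle\Delta_\psi^{it}\iota_a\eta_i,\iota_a\eta_i\rangle\to1$. Hence $|\phi(a^*\sigma^\phi_t(a))|=1$ for all $t$. Thus every $a\in\ker\phi$ is an eigenvector of $\sigma^\phi$, contradicting that $\phi$ is not almost periodic.
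\end{proof}

For the second lemma we need a malleable deformation. We use the following variant of those in \cite{Po04,Io06}, in which the flip plays the role of Ioana's free Haar unitary. Put $\Ptil=(P\ovt P)\rtimes\Z/2\Z$, where the generator is a selfadjoint unitary $S$ that implements the flip. Equip $\Ptil$ with the canonical state, so that $S$ is in the centralizer, and identify $P=P\ot1$. Put $\Mtil=\Ptil^\Lambda\rtimes\Lambda$ and $\Htil=L^2(\Mtil)\supset H$. We extend $\vphi$ and $\psi$ to $\Mtil$ through the canonical expectation onto $M$. This does not change $w_t$.

Let $\theta_s$ be the automorphism of $\Mtil$ that fixes the $u_g$ and acts as $\Ad e^{isS}$ on every tensor factor. Let $\beta$ fix the $u_g$ and act on every tensor factor as the identity on $P\ovt P$, with $S\mapsto-S$. These automorphisms preserve $\vphi$, and we use the same letters for the corresponding unitaries on $\Htil$. We have $\beta|_M=\mathrm{id}$ and $\beta\theta_s=\theta_{-s}\beta$. The automorphism $\theta:=\theta_{\pi/2}$ maps $A$ onto $(1\ot P)^\Lambda$.

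\begin{lemma}\label{lem.state}
The $L\Lambda$-intertwiners have left support $1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{As $s\to0$, we have $\psi(w_t\theta_s(w_t)^*)\to1$, uniformly in $t$.}

Put $\cK=\Htil\ominus H$. For a nonempty finite $D\subset\Lambda$, let $\cK_D$ be the closed span of $(\Ptil\ominus P)^DP^{\Lambda\setminus D}L\Lambda\,\xi$. These are $A$-$M$-bimodules with $\cK=\bigoplus_D\cK_D$ and $u_g\cK_D=\cK_{gD}$. By \eqref{eq.induced}, the maps $\cK_D\ni\eta\mapsto|D|^{-1/2}1_D\ot\eta$ define a bimodular isometry $\cK\to H\ot_A\cK$. Lemma \ref{lem.gap} gives $\kappa>0$ and a finite $\Sigma\subset\Gamma$ such that
\begin{equation}\label{eq.gap}
\dist(\eta,H)\le\kappa\sum_{\gamma\in\Sigma}\|v_\gamma\eta-\eta v_\gamma\|\quad\text{for all }\eta\in\Htil .
\end{equation}

Put $\psi_s=\psi\circ\theta_s^{-1}$, $\xi_s=\theta_s(\xi_\psi)$ and $c=\theta_s(w_t)w_t^*=[D\psi_s:D\psi]_t$. For $v=v_\gamma$, we have $cv=\sigma_t^{\psi_s}(v)c$, and $\theta_s(v)$ lies in the centralizer of $\psi_s$. Therefore
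\[
\|v\xi_sc-\xi_scv\|=\|v\xi_s-\xi_s\sigma_t^{\psi_s}(v)\|\le\|(v-\theta_s(v))\xi_s\|+\|\xi_s(v-\theta_s(v))\| .
\]
The right side does not depend on $t$ and tends to $0$ with $s$. Since $\xi_scw_t=\theta_s(\xi_\psi w_t)$, it follows from \eqref{eq.gap} that $\dist(\theta_s(\xi_\psi w_t),H)\to0$, uniformly in $t$. For $\eta\in H$, we have Popa's transversality inequality
\[
\|\theta_{2s}\eta-\eta\|=\|\theta_s\eta-\beta\theta_s\eta\|\le2\dist(\theta_s\eta,H).
\]
So $\|\theta_s(\xi_\psi w_t)-\xi_\psi w_t\|\to0$, and hence $\|\xi_\psi\theta_s(w_t)-\xi_\psi w_t\|\to0$, uniformly in $t$. This proves Step 1.

\medskip
\textbf{Step 2.} \emph{Let $X_s$ be the set of $W\in\Mtil$ with $w_t\sigma_t(W)\theta_s(w_t)^*=W$ for all $t$, and let $p_s$ be its left support. Then $p_{\pi/2}=1$.}

A weak limit point $W_s$ of the means $\frac1{2T}\int_{-T}^Tw_t\theta_s(w_t)^*\,dt$, as $T\to\infty$, is a contraction in $X_s$. By Step 1, $\psi(p_s)\ge|\psi(W_s)|^2\to1$ as $s\to0$. Since $v_\gamma X_s=X_s$, the projection $p_s$ commutes with all $v_\gamma$. Applying \eqref{eq.gap} to $p_s\xi_\psi$, we get $p_s\in M$, so $\beta(p_s)=p_s$.

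The definition of $X_s$ gives
\[
X_s=\theta_s\beta(X_s^*)\quad\text{and}\quad X_s\,\theta_s(X_s)\subset X_{2s}.
\]
By the first formula, the right support of $X_s$ is $\theta_s(p_s)$, which is the left support of $\theta_s(X_s)$. The second formula then gives $p_{2s}\ge p_s$. So $p_{\pi/2}\ge p_{\pi/2^m}$ for all $m\ge1$, and $p_{\pi/2}=1$.

\medskip
\textbf{Step 3.} \emph{For every nonzero projection $p\in M_\psi$, the set $pM$ contains a nonzero $L\Lambda$-intertwiner, or a nonzero $P^G$-intertwiner for some finite $G\subset\Lambda$.}

Consider the unitary group $U_t\eta=w_t(\Delta^{it}\eta)\theta(w_t)^*$ on $\Htil$. By Step 2, we can take $W\in X_{\pi/2}$ with $pW\ne0$. Then $\eta_0=pW\theta(\xi_\psi)$ is a nonzero vector fixed by all $pU_t$.

For finite $F\subset\Lambda$, put $S_F=\prod_{h\in F}\pi_h(S)$. The vectors
\begin{equation}\label{eq.vectors}
\eta=a\,\theta(z)S_F\,\xi\,\theta(b),\qquad a,b\in M,\quad F\subset\Lambda\text{ finite},\quad z\in P^F,
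\end{equation}
are total in $\Htil$, because $\theta(P^{\Lambda\setminus F})$ commutes with $S_F$. If $\eta'$ is a second such vector, with data $a',b',F',z'$, then
\[
\langle pU_t\eta,\eta'\rangle=\bigl\langle m_t\,\theta(\sigma_t(z))S_F\xi,\ \theta(z')S_{F'}\xi\,\theta(b'w_t\sigma_t(b)^*)\bigr\rangle,\qquad m_t=(pa')^*w_t\sigma_t(pa).
\]
The vector on the right is bounded in $t$. It lies in the closed span of
\[
(P\ovt P)^{F'}(1\ot P)^{\Lambda\setminus F'}S_{F'}\,L\Lambda\,\xi .
\]
The projection of the vector on the left onto this space is
\[
\sum_{g:\,gF=F'}E_{P^{F'}}(m_tu_g^*)\;\theta(\alpha_g\sigma_t(z))\,S_{F'}u_g\xi .
\]
If $F=F'=\emptyset$, its norm is $\|z\xi\|\,\|E_{L\Lambda}(m_t)\xi\|$. Otherwise the sum is finite, and its terms have norm $\|z\xi\|\,\|E_{P^{F'}}(m_tu_g^*)\xi\|$.

Now approximate $\eta_0$ by a linear combination $\eta_1$ of vectors \eqref{eq.vectors} with $\inf_t|\langle pU_t\eta_1,\eta_1\rangle|>0$. We obtain a finite $G\subset\Lambda$ and $x_1,\dots,x_m\in pM$ such that
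\[
\inf_t\ \sum_{i,j}\Bigl(\|E_{L\Lambda}(x_i^*w_t\sigma_t(x_j))\xi\|^2+\|E_{P^G}(x_i^*w_t\sigma_t(x_j))\xi\|^2\Bigr)>0 .
\]
Step 3 follows by applying Lemma \ref{lem.HSV} to $L\Lambda\oplus P^G\subset M\oplus M$.

\medskip
\textbf{Step 4.} Let $1-p\in M_\psi$ be the left support of the $L\Lambda$-intertwiners, and assume that $p\ne0$. By Step 3, there is a nonzero $y\in pM$ with $w_t\sigma_t(y)=yk_t$, where $k_t=[D\chi:D\phi^G]_t\in P^G$.

Let $1-r$ be the left support of the elements $z\in P^G$ that satisfy $k_t\sigma_t(z)=\lambda^{it}z$ for some $\lambda>0$. For such $z$, the element $yz\in pM$ is a $\C$-intertwiner, so $yz=0$. Hence $y=yr$. Also $r$ commutes with $k_t\Delta^{it}$. Taking Ces\`aro means shows that every eigenvector of this unitary group on $L^2(P^G)$ is a limit of vectors $z\xi$ with $z$ as above. So the group has no eigenvectors in $rL^2(P^G)$.

Fix $\gamma\in\Gamma$ and put $x=y^*v_\gamma y$. Then $k_t\sigma_t(x)k_t^*=x$. The Fourier coefficients $x_g=E_A(xu_g^*)$ thus satisfy
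\[
k_t\sigma_t(x_g)\alpha_g(k_t)^*=x_g=rx_g .
\]
Let $\xi_g\in L^2(A)$ be the canonical vector of $(\chi\ot\phi^{\Lambda\setminus G})\circ\alpha_g^{-1}$. By \eqref{eq.modular}, the vector $x_g\xi_g$ is invariant under $\eta\mapsto k_t(\Delta^{it}\eta)\alpha_g(k_t)^*$. If $gG\cap G=\emptyset$, this unitary group is the tensor product of $k_t\Delta^{it}$ on $L^2(P^G)$ with a unitary group on $L^2(P^{\Lambda\setminus G})$. It then has no nonzero invariant vector in $rL^2(A)$, so $x_g=0$. Putting $\Omega=GG^{-1}$, we have shown that
\[
y^*v_\gamma y\in\sum_{g\in\Omega}Au_g\quad\text{for all }\gamma\in\Gamma .
\]

In $H\ot_AH=\ell^2\Lambda\ot H$, consider $\zeta=y\cdot(\delta_e\ot y^*\xi_\psi)$ and $\zeta'=y\cdot(1_\Omega\ot y^*\xi_\psi)$. With $f=yy^*$, formula \eqref{eq.induced} gives
\[
\langle v_\gamma\zeta v_\gamma^*,\zeta'\rangle=\langle v_\gamma(f\xi_\psi)v_\gamma^*,f\xi_\psi\rangle\quad\text{for all }\gamma\in\Gamma .
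\]
Apply the mean ergodic theorem to the direct sum of the two representations of $\Gamma$. By Lemma \ref{lem.gap}, the left side has mean $0$. Since $\xi_\psi$ is an invariant unit vector, the right side has mean at least $\psi(f)^2>0$. This contradiction shows that $p=0$.
\end{proof}

\section{Uniqueness of the Bernoulli decomposition}\label{sec.unique}

Fix sequences $(t_n)$ and $(g_n)$ as in Section \ref{sec.ultra}, with the associated bimodule $\cE$ and projections $\Pi_D$. Let $\cF\subset H^\omega$ be the closed span of the vectors $(x\,\sigma^\psi_{t_n}(y)\,\eta)_n$, where $x,y\in M$ and $\eta\in H$. By Lemma \ref{lem.E} for the second decomposition, $\cF$ is a normal $M$-bimodule.

For finite $F\subset\Gamma$, an \emph{$F$-sequence} is a sequence $c_n=b\,\sigma^\psi_{t_n}(b')$ with $b,b'\in Q^F$. It defines a bounded operator
\[
V_c:H\to\cF,\qquad V_c\eta=(c_n\eta)_n .
\]
This operator intertwines the right action of $M$, and every operator on $H$ that commutes with $Q^F$. Moving the group unitary to the right in \eqref{eq.total}, we see that the ranges of the $V_c$, for all $F$ and $c$, span a dense subspace of $\cF$.

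\begin{lemma}\label{lem.center}
Assume that $\cF$ is not orthogonal to $\cE\ominus H$. Then there are a projection $q\in B'\cap\cM$ and a finite subgroup $K<\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] The projection $q$ is fixed by $\rho_K$, and $\sum_{g\in\Lambda/K}\rho_g(q)=1$.
\item[(b)] Every $\rho_g(q)$ commutes with the unitaries $w_t\Delta^{it}$.
\item[(c)] If $\cE\subset\cF$ and $\Pi_{\{e\}}\ne0$, then $K$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $F\subset\Gamma$, put
\[
\cZ_F=\bigl((Q^F)'\cap\cM\bigr)'\cap\cM ,
\]
and let $\cD_F$ be the center of $\cZ_F$. The following facts are direct consequences of the definition.
\begin{itemize}
\item The algebras $\cZ_F$ are $\rho$-invariant, increase with $F$, and satisfy $v_\gamma\cZ_Fv_\gamma^*=\cZ_{\gamma F}$.
\item $\cZ_F$ contains $Q^F$ and commutes with $Q^{\Gamma\setminus F}$. By Lemma \ref{lem.basic}(a), $\cZ_F\cap M=Q^F$.
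\item If $F\cap F'=\emptyset$, then $\cZ_{F'}\subset(Q^F)'\cap\cM$. So $\cZ_F$ and $\cZ_{F'}$ commute.
\item $\cD_F$ commutes with $B$, and hence with every $\cZ_{F'}$. So $\cD_F$ increases with $F$. Since $B'\cap M=\C$, the action $\rho$ is ergodic on $\cD_F$.
\end{itemize}

\textbf{Step 1: elements of finite weight.} Let $c,d$ be $F$-sequences and $D\subset\Lambda$ a finite set. By Lemma \ref{lem.E}(b), the operator $V_c^*\Pi_DV_d$ commutes with the right action of $A$ and with $(Q^F)'\cap\cM$. Thus
\begin{equation}\label{eq.key}
V_c^*\Pi_DV_d\in\cZ_F\quad\text{and}\quad\rho_g(V_c^*\Pi_DV_d)=V_c^*\Pi_{gD}V_d .
\end{equation}
By assumption, there are a finite $F_0\subset\Gamma$, an $F_0$-sequence $c$ and a set $D\ne\emptyset$ such that $T=V_c^*\Pi_DV_c\neq0$. The stabilizer of $D$ is finite, so $\Ehat(T)$ is bounded.

Let $F\supset F_0$. The elements $x\in\cZ_F$ for which $\Ehat(x^*x)$ is bounded form a nonzero left ideal. It is stable under $\rho$ and under right multiplication by $Q^F$. Its weak closure is therefore $\cZ_Ff$ for a nonzero projection $f$ in the center of $Q^F$, so $f=1$. Hence the weight $\psihat=\psi\circ\Ehat$ is semifinite on $\cZ_F$. Its modular group restricts to $\sigma^\psi$ on $M$, so it preserves $Q^F$ and $\cZ_F$. Takesaki's theorem \cite[Theorem IX.4.2]{Ta03} gives a $\psihat$-preserving faithful normal conditional expectation $E_F:\cM\to\cZ_F$.

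\medskip
\textbf{Step 2: the centers.} Choose $\gamma$ with $\gamma F_0\cap F=\emptyset$. Then $v_\gamma Tv_\gamma^*$ commutes with $\cZ_F$. So $h=E_F(v_\gamma Tv_\gamma^*)$ is a nonzero positive element of $\cD_F$ with $\psihat(h)<\infty$.

By ergodicity, $\Ehat(f)$ is a constant in $\{1,2,\dots,\infty\}$ for every nonzero projection $f\in\cD_F$. It is finite for a suitable spectral projection of $h$. So $\cD_F$ has a minimal projection with finite stabilizer $K_F$, and $\cD_F\cong\ell^\infty(\Lambda/K_F)$ equivariantly. As $F$ grows, $\cD_F$ increases and $|K_F|$ decreases. There is thus a finite $F_1\supset F_0$ such that $\cD:=\cD_F$ is the same for all $F\supset F_1$. Taking $F\supset F_1\cup\gamma^{-1}F_1$, we see that $v_\gamma\cD v_\gamma^*=\cD$ for every $\gamma$.

Let $q$ be a minimal projection of $\cD$ and $K$ its stabilizer. Then (a) holds. The unitaries $w_t\Delta^{it}$ normalize $\cM$ and implement $\sigma^\psi_t$ on $M$, so they normalize $\cD$. A continuous flow on an atomic abelian algebra is trivial. This gives (b).

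\medskip
\textbf{Step 3: $K$ acts trivially on $q\cZ_F$ for all $F\supset F_1$.} The automorphisms $\Ad v_\gamma$ of $\cD$ commute with $\rho$. So $v_\gamma qv_\gamma^*=\rho_g(q)$ for some $g$ in the normalizer of $K$. Since $K$ is finite, $g$ can be chosen to centralize $K$ for all $\gamma$ in a finite index subgroup of $\Gamma$. Fix such $\gamma$ and $g$ with $\gamma F\cap F=\emptyset$. Then $\tau=\rho_g^{-1}\circ\Ad v_\gamma$ is a $K$-equivariant isomorphism from $q\cZ_F$ onto $q\cZ_{\gamma F}$.

The functional $\mu=\psihat(q)^{-1}\psihat$ is a $K$-invariant state on $q\cM q$. Since $E_F$ maps $q\cZ_{\gamma F}$ into $q\cD=\C q$, it is a product state on the commuting algebras $q\cZ_F$ and $q\cZ_{\gamma F}$. In particular, their algebraic tensor product embeds into $q\cM q$.

Let $x\in q\cZ_F$ with $\sum_{k\in K}\rho_k(x)=0$. We have to show that $x=0$. Put
\[
z=\sum_{k\in K}\rho_k(x)^*\,\tau(\rho_k(x)).
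\]
This element is $K$-invariant. So $\sum_{h\in\Lambda/K}\rho_h(z)$ belongs to $M$, and it commutes with $Q^{\Gamma\setminus(F\cup\gamma F)}$. By Lemma \ref{lem.basic}(a), we get $z\in qQ^{F\cup\gamma F}$.

For $b\in Q^F$, the number $\mu(b\rho_k(x)^*)$ does not depend on $k$, and is therefore zero. Hence $\mu(bb'z)=0$ for all $b\in Q^F$ and $b'\in Q^{\gamma F}$, so $z=0$. This means that $\sum_k\rho_k(x)^*\ot\rho_k(x)=0$. Pairing with $\overline\ell\ot\ell$, where $\ell$ is any linear functional and $\overline\ell(y)=\overline{\ell(y^*)}$, we find $\sum_k|\ell(\rho_k(x))|^2=0$. So $x=0$.

\medskip
\textbf{Step 4: proof of (c).} Let $k\in K$. By Step 3 and \eqref{eq.key}, and because $q$ commutes with $B$, we have
\[
V_c^*\,q(\Pi_{\{k\}}-\Pi_{\{e\}})\,V_d=0
\]
for all $F$ and all $F$-sequences $c,d$. Since $\cE\subset\cF$, it follows that $q\Pi_{\{k\}}=q\Pi_{\{e\}}$. The factor $\cM$ acts normally, hence faithfully, on the nonzero space $\Pi_{\{e\}}\cE$. So $q\Pi_{\{e\}}\ne0$, which forces $k=e$.
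\end{proof}

We apply Lemma \ref{lem.center} twice. The first application locates the state.

\begin{proposition}\label{prop.state}
We have $\psi\prec_f\vphi$.
\end{proposition}

\begin{proof}
Let $y$ be an $L\Lambda$-intertwiner. The corresponding $(k_t)$ is a one-parameter unitary group in $L\Lambda$. If $f$ is one of its eigenprojections, then $yf$ is a $\C$-intertwiner. By Lemma \ref{lem.state}, it suffices to rule out the following situation: $r\in L\Lambda$ is a projection, $(k_t)$ is a unitary group in $rL\Lambda r$ with continuous spectrum, and $y=yr$ is a nonzero element with $w_t\sigma_t(y)=yk_t$.

Assume that this occurs. Choose $t_n\in\R$ such that $k_n:=k_{t_n}\to0$ weakly, and write $k_n(g)=\vphi(k_nu_g^*)$.

\medskip
\textbf{Step 1.} \emph{We may assume that $y^*y=r$.}

For nonempty $D,D'$ and unit vectors $\eta\in H_D$, $\eta'\in H_{D'}$, we have
\[
|\langle k_n(\Delta^{it_n}\eta)k_n^*,\eta'\rangle|\le\sum_{g:\,gD=D'}|k_n(g)|\to0 .
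\]
Since $k_t\sigma_t(y^*y)k_t^*=y^*y$, it follows that $y^*y\in L\Lambda$, and that $y^*y$ commutes with the $k_t$. We can thus replace $y$ by its polar part and $r$ by the support of $y^*y$.

Fix a nonzero $a\in\ker\phi$ and put $a_n=\sigma^\phi_{t_n}(a)$. Define $\zeta=(\zeta_n)_n$ by
\begin{equation}\label{eq.zeta}
\zeta_n=k_n\pi_e(a_n)k_n^*\xi=\sum_{g,h}k_n(g)\overline{k_n(h)}\,\pi_g(a_n)u_{gh^{-1}}\xi .
\end{equation}
The sum is orthogonal, so $\|\zeta\|=\vphi(r)\|a\xi_\phi\|>0$. Also $\zeta_n=y^*\sigma^\psi_{t_n}(y\pi_e(a)y^*)y\xi$, so $\zeta\in\cF$.

\medskip
\textbf{Step 2.} \emph{The numbers $\varepsilon_n=\max_g|k_n(g)|$ satisfy $\lim_\omega\varepsilon_n>0$.}

Assume that $\lim_\omega\varepsilon_n=0$. We claim that
\begin{equation}\label{eq.free}
\langle x\zeta z,\zeta\rangle=0\quad\text{for all }x\in\ker E_{L\Lambda}\text{ and }z\in M.
\end{equation}
By normality of $\cF$, we may take $x=bu_s$ and $z=u_{s'}b'$, where $b,b'\in P^G$, the set $G$ is finite and $\vphi(b)=0$.

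By \eqref{eq.zeta}, the vector $u_s\zeta_nu_{s'}$ is an orthogonal sum of multiples of vectors $\pi_j(a_n)u_l\xi$, with $j=sg$ and $l=sgh^{-1}s'$. Discard the terms for which $\{j\}$, $G$ and $lG$ are not pairwise disjoint. For these terms, one of $g$, $h$ and $gh^{-1}$ lies in a fixed finite set. So their sum has norm $O(\varepsilon_n)$. Each remaining term, multiplied by $b$ on the left and $b'$ on the right, lies in $\bigoplus_{|D|\ge2}H_D$. Since $\zeta_n\in\bigoplus_{|D|=1}H_D$, the claim follows.

By \eqref{eq.free}, the bimodule $\cB=\overline{M\zeta M}\subset\cF$ is isomorphic with $H\ot_{L\Lambda}\overline{L\Lambda\,\zeta M}$. Its left action thus extends to a normal representation of the semifinite algebra $\langle M,e_{L\Lambda}\rangle$ that commutes with the right action of $M$. Choose an $F$-sequence $c$ such that the composition $V:H\to\cB$ of $V_c$ with the projection onto $\cB$ is nonzero. Put $N=Q^{\Gamma\setminus F}$. Then $V$ is $N$-$M$-bimodular. So $T\mapsto V^*TV$ is a normal, positive, $N$-bimodular map from $\langle M,e_{L\Lambda}\rangle$ to $M$. Compose it with the $\psi$-preserving expectation onto the factor $N$ and normalize. The result is a normal conditional expectation onto $N$. As $N$ is of type $\mathrm{III}$, this contradicts Tomiyama's theorem.

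\medskip
\textbf{Step 3.} Choose $g_n\in\Lambda$ with $|k_n(g_n)|=\varepsilon_n$. Since $k_n\to0$ weakly, Step 2 shows that $g_n\to\infty$ along $\omega$. Form $\cE$ with the sequences $(t_n)$ and $(g_n)$. By \eqref{eq.zeta},
\[
\langle\zeta_n,\pi_{g_n}(a_n)\xi\rangle=\varepsilon_n^2\|a\xi_\phi\|^2 .
\]
By Lemma \ref{lem.E}(c), $\cF$ is not orthogonal to $\cE\ominus H$. Take $q$ and $K$ as in Lemma \ref{lem.center}, and let $q'$ be any of the projections $\rho_g(q)$. We have
\[
\sum_{h\in\Lambda}\|q'yu_h\xi\|^2=\sum_{h\in\Lambda}\langle\rho_h(q')y\xi,y\xi\rangle=|K|\,\|y\xi\|^2 .
\]
So $q'y$ is a Hilbert--Schmidt operator on $H_\emptyset$. Since $q'$ commutes with $w_t\Delta^{it}$ and $w_t\Delta^{it}y\xi=yk_t\xi$, we get
\[
\|q'y\xi\|=\|q'yk_n\xi\|\to0 .
\]
Summing over $q'$ gives $y\xi=0$, which is a contradiction.
\end{proof}

The second application locates the infinite tensor product.

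\begin{proposition}\label{prop.embed}
There is a unitary $u\in M$ with $u^*Bu\subset A$.
\end{proposition}

\begin{proof}
Since $\phi$ is not almost periodic, we can choose $t_n\in\R$ and a nonzero $\eta\in L^2(P)$ with $\Delta_\phi^{it_n}\eta\to0$ weakly. Form $\cE$ and $\cF$ with this sequence and with $g_n=e$. By Lemma \ref{lem.E}(d), $\Pi_{\{e\}}\ne0$.

Proposition \ref{prop.state}, with the two decompositions interchanged, gives $\vphi\prec_f\psi$. Let $y,y'$ be $\C$-intertwiners for this pair, so that $w_t^*\sigma^\psi_t(y)=\lambda^{it}y$, and similarly for $y'$ with $\lambda'$. Then
\[
\sigma_t(yxy'^*)=(\lambda/\lambda')^{it}\,y\,\sigma^\psi_t(x)\,y'^*\quad\text{for all }x\in M.
\]
The elements $yxy'^*$ span a weakly dense subspace of $M$. So $(\sigma_{t_n}(z)\xi)_n\in\cF$ for every $z\in M$, and hence $\cE\subset\cF$.

Lemma \ref{lem.center} now gives a projection $q\in B'\cap\cM$ with $\sum_{g\in\Lambda}\rho_g(q)=1$. In the type $\mathrm{III}$ factor $\cM$, choose $V$ with $V^*V=e_A$ and $VV^*=q$. Then $u=\sum_g\rho_g(V)$ is a $\rho$-invariant unitary. So $u\in M$, and $ue_Au^*=q$. It follows that $u^*Bu$ commutes with $e_A$, that is, $u^*Bu\subset A$.
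\end{proof}

\section{Proofs of Theorems \ref{thm.A}--\ref{thm.C}}

We use the following standard consequence of $A'\cap M=\C$. If $z\in M$ is a unitary with $zAz^*\subset A$, then $z\in\mathcal U(A)u_g$ for some $g\in\Lambda$. Indeed, for every $g$, the element $z^*E_A(zu_g^*)u_g$ commutes with $A$ and is therefore a scalar.

\begin{proof}[Proof of Theorem \ref{thm.C}]
Part (b) is Proposition \ref{prop.state}. By Proposition \ref{prop.embed} and symmetry, there are unitaries $u,u'\in M$ with $u^*Bu\subset A$ and $u'^*Au'\subset B$. Then
\[
u^*u'^*Au'u\subset u^*Bu\subset A .
\]
By the remark above, the left side equals $A$. So $u^*Bu=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
It is clear that (b) implies (a). Write $M_i=A_i\rtimes\Lambda_i$. If (c) holds, then $\Theta$ extends to an isomorphism $M_0\to pM_1p$ that sends $u_g$ to $c_{\delta(g)}u_{\delta(g)}$. Since $M_1$ is a factor of type $\mathrm{III}$, this gives (a).

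Assume (a), and use the isomorphism to identify $M_0$ and $M_1$. We return to the notation of Section \ref{sec.technical}, with $A=A_1$, $\Lambda=\Lambda_1$, $B=A_0$ and $\Gamma=\Lambda_0$. By Theorem \ref{thm.C}(a), after composing with an inner automorphism, we may assume that $A=B$. Each $v_\gamma$ normalizes $A$, so $v_\gamma\in\mathcal U(A)u_{\delta(\gamma)}$ for a unique $\delta(\gamma)\in\Lambda$. By symmetry, $\delta:\Gamma\to\Lambda$ is an isomorphism. This proves (b).

Identify $\Gamma=\Lambda$ through $\delta$. The two canonical expectations onto $A$ coincide, so $w_t\in A$. By Theorem \ref{thm.C}(b), there is a nonzero $y_0\in M$ with $w_t\sigma_t(y_0)=\lambda^{it}y_0$. Its Fourier coefficients satisfy the same relation, so we may take $y_0\in A$.

On $M_2(A)$, consider the functional $\Phi(x)=\psi(x_{11})+\lambda\vphi(x_{22})$. Its centralizer $N$ is a finite von Neumann algebra that contains $e_{11}$, $e_{22}$ and $y_0\ot e_{12}$. The automorphisms $\Ad\operatorname{diag}(v_g,u_g)$ preserve $M_2(A)$ and $\Phi$. They define an action of $\Lambda$ on $N$ that fixes $e_{11}$ and $e_{22}$.

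An invariant central element of $N$ is diagonal. Its entries are scalars, because both Bernoulli actions are ergodic. They are equal, because the element commutes with $y_0\ot e_{12}$. So the action is ergodic on the center of $N$. It follows that $e_{11}$ and $e_{22}$ have scalar center valued traces, and hence are comparable in $N$.

After possibly interchanging the two decompositions, we find $y\in A$ with $y\ot e_{12}\in N$ and $yy^*=1$. Then $p=y^*y\in A_\vphi$, and $\psi(yxy^*)=\lambda\vphi(x)$ for $x\in pAp$. So $\Theta=\Ad y^*$ is a state preserving isomorphism from $(A,\psi)$ onto $(pAp,\vphi(p)^{-1}\vphi)$. The elements
\[
c_g=y^*v_g\,y\,u_g^*
\]
satisfy $c_g\ot e_{22}\in N$, so they belong to $A_\vphi$. They form a cocycle with support $p$, and $\Theta\circ\Ad v_g=\Ad c_g\circ\alpha_g\circ\Theta$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
A conjugacy of the actions extends to an isomorphism of the crossed products. Conversely, let an isomorphism of the crossed products be given. The states $\phi_i$ are not almost periodic, so the proof of Theorem \ref{thm.B} applies. Since $\phi_i$ is weakly mixing, so is the product state $\phi_i^{\Lambda_i}$, and its centralizer is $\C$. In that proof we therefore have $p=1$, the element $y$ is unitary, and $\chi(g)=c_g$ is a character. Thus $\Ad y^*$ restricts to a state preserving isomorphism $(A,\psi)\to(A,\vphi)$ and sends $v_g$ to $\chi(g)u_g$. This is the required form.
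\end{proof}

\end{document}
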